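\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\class}[1]{\langle #1 \rangle}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of uniqueness of the QSD]
{A short proof that the subcritical contact process has a unique
quasi-stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arrejor\'ia, Groisman and Rolla proved that the subcritical contact process
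on $\mathbb{Z}^d$, viewed modulo translations, has exactly one
quasi-stationary distribution. We derive both existence and uniqueness from
a variance bound and one application of Harris' inequality. Neither break
points nor the Yaglom limit are needed.
\end{abstract}
\maketitle

\section{Introduction}

In the contact process on $\Z^d$, a set $\eta_t$ of infected sites evolves
by two rules: infected sites recover at rate $1$, and they pass the infection
to each nearest neighbor at rate $\lambda>0$. Let $\lambda_c$ be the threshold
above which a single infection can survive forever. Throughout this note,
$d\ge1$ and $0<\lambda<\lambda_c$ are arbitrary. We refer to~\cite{Liggett99}
for the general theory.

Since finite infections die out, it is natural to condition on survival.
The surviving infection wanders through space, so one records only its shape
$\zeta_t$, that is, the set $\eta_t$ up to translation. A probability measure
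$\nu$ on finite non-empty shapes is a \emph{quasi-stationary distribution}
(QSD) if
\[
\prob^\nu(\zeta_t\in\cdot \mid \zeta_t\ne\emptyset)=\nu
\qquad\text{for all } t\ge0 .
\]

Ferrari, Kesten and Mart\'inez~\cite{FKM96} constructed a QSD for a
discrete-time analogue of this process. In continuous time, Sturm and
Swart~\cite{SS14} showed that exactly one QSD has finite mean size, and
Andjel, Ezanno, Groisman and Rolla~\cite{AEGR15} obtained it as the Yaglom
limit, the limit of the conditioned law from a fixed initial shape. These
results leave room for QSDs of infinite mean, of which a subcritical
Galton--Watson process has a continuum~\cite{SVJ66}.

Arrejor\'ia, Groisman and Rolla~\cite{AGR20} ruled out this possibility for
the contact process. They extend the Yaglom limit to an approximation that is
uniform in the initial configuration. To do so they locate a cut break point
in the graphical representation, control it under the conditioning by methods
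from~\cite{AEGR15,DR17}, and use it to split space-time into two independent
regions. Groisman, Rolla and Terra~\cite{GRT25} later proved uniqueness for
branching random walks and for branching processes with genealogy, where
different families are independent from the outset.

Here we give a shorter proof of the theorem of~\cite{AGR20}, including
existence (Theorem~\ref{thm:main}). It rests on a dichotomy for the process
at one fixed time (Theorem~\ref{thm:dichotomy}). If survival from a given set
has probability at most $\frac12$, then the conditional mean size is bounded
by a constant. Otherwise, the diameter is large with probability bounded
away from zero. Averaging over a QSD shows at once that its mean is finite,
and a few lines of Markov chain theory then finish the proof. The only
results on the contact process that we quote are the four classical facts in
Section~\ref{sec:graphical}. We do not reprove the uniform approximation
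of~\cite{AGR20}, which our argument bypasses.

Several ideas are borrowed. That uniqueness should come from tightness of the
diameter under a QSD is the insight of~\cite{AGR20}, also used
in~\cite{GRT25}. Controlling the size of subcritical clusters through second
moments is an idea found in~\cite{SS14}. The concluding argument with
subinvariant measures belongs to the theory of Kingman and
Vere-Jones~\cite{Kingman63,VJ67}, and we write out the part that we need.

Section~\ref{sec:prelim} fixes notation and collects first moment bounds.
Section~\ref{sec:unique} contains the proof.

\section{Preliminaries and basic tools}\label{sec:prelim}

\subsection{Graphical representation}\label{sec:graphical}

Place recovery marks at each site at rate $1$, and arrows from each site to
each neighbor at rate $\lambda$, using independent Poisson processes. For
finite $A\subseteq\Z^d$, let $\eta_t^A$ be the set of $x$ such that $(x,t)$
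can be reached from $A\times\{0\}$ by moving forward in time and along
arrows, without meeting a recovery mark. Write $\eta^x_t$ for
$\eta_t^{\{x\}}$. Each transition adds or removes one site, and the total
rate of transitions from $A$ is at most $\kappa|A|$, where
$\kappa=1+2d\lambda$. The size $|\eta^A_t|$ is dominated by a Yule process,
so its moments are bounded on bounded time intervals.

We use the following facts. For the first two, see~\cite[Part~I]{Liggett99}.

\begin{itemize}
\item \emph{Additivity.} $\eta_t^{A\cup B}=\eta_t^A\cup\eta_t^B$.
\item \emph{Self-duality.}
$\prob(x\in\eta_t^A)=\prob(\eta_t^x\cap A\ne\emptyset)$.
\item \emph{Harris' inequality}~\cite{Harris77}. For $V,W\subseteq\Z^d$, the
events $\{\eta_t^A\cap V\ne\emptyset\}$ and $\{\eta_t^A\cap W\ne\emptyset\}$
are non-negatively correlated.
\item \emph{Exponential decay}~\cite{BG91}, in the form
of~\cite[Theorem~1]{Swart18}. For $\lambda<\lambda_c$, the limit
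$\alpha=-\lim_{t\to\infty}t^{-1}\log\E|\eta_t^0|$ exists and lies in
$(0,\infty)$.
\end{itemize}

\subsection{The process modulo translations}

Let $\Lambda$ be the countable set of translation classes $\class{A}$ of
finite non-empty sets $A$, and let $o=\class{\{0\}}$. The process
$\zeta_t=\class{\eta_t}$ is a Markov chain on $\Lambda$, absorbed at
$\emptyset$. Its transition probabilities within $\Lambda$ are denoted by
$P_t(\zeta,\xi)$. They are all positive for $t>0$: to go from $A$ to $B$,
spread the infection until it covers $B$ and then let the other sites recover.

Translation-invariant functions of $A$, such as $|A|$ and the
$\ell^\infty$-diameter $\diam A$, are also regarded as functions on
$\Lambda$. We set $\diam\emptyset=-\infty$.

\subsection{First moments}

Define
\[
f_t(A)=\prob(\eta_t^A\ne\emptyset),\qquad m_t(A)=\E|\eta_t^A|,
\]
and put $p_t=f_t(\{0\})$ and $u_t=m_t(\{0\})$. Note that
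$e^{-t}\le p_t\le u_t$. By exponential decay, $t\mapsto u_t$ is bounded and
integrable, and $p_t\to0$. Additivity gives
\begin{gather}
p_t\le f_t(A)\le|A|\,p_t \qquad (A\ne\emptyset), \label{eq:f}\\
0\le m_t(A\cup\{x\})-m_t(A)\le u_t . \label{eq:increment}
\end{gather}
Self-duality gives
\begin{equation}\label{eq:site}
\prob(x\in\eta_t^A)\le p_t ,
\end{equation}
and also
\[
m_t(A)=\E\,\big|\{x:(x+\eta_t^0)\cap A\ne\emptyset\}\big|\ge|A|\,p_t ,
\]
because the set being counted contains $A-y$ whenever $y\in\eta_t^0$.
Thus $|A|\,p_t\le m_t(A)\le|A|\,u_t$, and the Markov property yields
\begin{equation}\label{eq:mult}
m_s(A)\,p_t\le m_{s+t}(A)\le m_s(A)\,u_t .
\end{equation}
In the same way, \eqref{eq:f} yields $p_sp_t\le p_{s+t}$. Hence
$p_t^n\le p_{nt}\le u_{nt}\le u_t^n$. Taking $n$-th roots and letting
$n\to\infty$, we find
\begin{equation}\label{eq:alpha}
p_t\le e^{-\alpha t}\le u_t .
\end{equation}

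\section{Existence and uniqueness of the quasi-stationary distribution}
\label{sec:unique}

Our goal is the main theorem of~\cite{AGR20}.

\begin{theorem}\label{thm:main}
For every $d\ge1$ and $0<\lambda<\lambda_c$, the contact process on $\Z^d$
modulo translations has exactly one QSD.
\end{theorem}

We deduce it from the following dichotomy. Put $R_t=(4p_t)^{-1/d}-1$, so that
$R_t\to\infty$.

\begin{theorem}\label{thm:dichotomy}
There is $K<\infty$ such that, for all finite non-empty $A$ and all $t\ge0$:
\begin{enumerate}[\upshape(a)]
\item if $f_t(A)\le\frac12$, then $m_t(A)\le Kf_t(A)$;
\item if $f_t(A)>\frac12$, then $\prob(\diam\eta_t^A\ge R_t)\ge(8d)^{-2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part~(a) also holds for subcritical Galton--Watson processes with finite
variance. Space makes the difference in part~(b), whose proof uses that no
single site is likely to be infected, and no bound on the speed of
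propagation.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $u_t$ is bounded, part~(a) allows us to enlarge $K$ so that
$u_t\le Kp_t$ for all $t$. By~\eqref{eq:alpha},
\begin{equation}\label{eq:sharp}
K^{-1}e^{-\alpha t}\le p_t\le e^{-\alpha t}.
\end{equation}
Let $Q_t=e^{\alpha t}P_t$. Call a finite measure $\mu$ on $\Lambda$
\emph{invariant} if $\mu Q_t=\mu$ for all $t$, and \emph{subinvariant} if
$\mu Q_t\le\mu$ for all $t$. An invariant probability measure is clearly a QSD.

\smallskip\noindent\emph{Step 1: every QSD is invariant.}
In both cases of Theorem~\ref{thm:dichotomy} we have, for every $M>0$,
\[
\E\big[\,|\eta_t^A|\wedge M\,\big]
\le Kf_t(A)+64d^2M\,\prob(\diam\eta_t^A\ge R_t).
\]
Let $\nu$ be a QSD, so that $\nu P_t=c_t\nu$ with $c_t=\int f_t\,\dd\nu>0$.
Integrating the inequality with respect to $\nu$ and dividing by $c_t$,
\[
\int\big(|\zeta|\wedge M\big)\,\nu(\dd\zeta)
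\le K+64d^2M\,\nu\{\zeta:\diam\zeta\ge R_t\}.
\]
Let $t\to\infty$ and then $M\to\infty$. This gives
$\int|\zeta|\,\nu(\dd\zeta)\le K$, and so $p_t\le c_t\le Kp_t$
by~\eqref{eq:f}. Since $c_t^n=c_{nt}$ for all $n$, \eqref{eq:sharp} forces
$c_t=e^{-\alpha t}$.

\smallskip\noindent\emph{Step 2: every subinvariant measure is invariant.}
Given that $\eta_t^0$ is non-empty, its mean size is $u_t/p_t\le K$, so its
size is at most $2K$ with conditional probability at least $\frac12$. A
non-empty set of at most $2K$ sites becomes a singleton after one unit of time
with probability at least some $\delta=\delta(K,d,\lambda)>0$. Indeed, it
suffices that no arrow leaves the set and that exactly one of its sites has no
recovery mark. Thus $P_{t+1}(o,o)\ge\delta p_t/2$, and~\eqref{eq:sharp} gives
\begin{equation}\label{eq:return}
\liminf_{t\to\infty}Q_t(o,o)>0 .
\end{equation}
Now let $\mu$ be subinvariant, fix $t>0$, and put $\rho=\mu-\mu Q_t\ge0$.
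Telescoping shows that $\sum_{n\ge0}\rho Q_{nt}(o)\le\mu(o)<\infty$. On the
other hand,
\[
\rho Q_{(n+1)t}(o)\ge\rho Q_t(o)\,Q_{nt}(o,o).
\]
By~\eqref{eq:return} we must have $\rho Q_t(o)=0$. As $Q_t$ has positive
entries, $\rho=0$.

\smallskip\noindent\emph{Step 3: conclusion.}
Define $\mu(\xi)=\liminf_{t\to\infty}Q_t(o,\xi)$. By Fatou's lemma,
\[
\mu(\Lambda)\le\liminf_{t\to\infty}e^{\alpha t}p_t\le1
\quad\text{and}\quad
\mu Q_s(\xi)\le\liminf_{t\to\infty}Q_{t+s}(o,\xi)=\mu(\xi).
\]
So $\mu$ is invariant by Step~2, and it is non-zero by~\eqref{eq:return}.
Its normalization is a QSD.

Suppose that $\nu$ and $\nu'$ are QSDs. Both are invariant by Step~1, so their
pointwise minimum $\nu\wedge\nu'$ is subinvariant, and hence invariant. Then
$\nu-\nu\wedge\nu'$ is a non-negative invariant measure. It vanishes at some
state, since $\nu$ and $\nu'$ have the same mass. As $Q_1$ has positive
entries, it vanishes everywhere. Therefore $\nu\le\nu'$, which means that
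$\nu=\nu'$.
\end{proof}

It remains to establish the dichotomy.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(a)]
The process $N_s=m_{t-s}(\eta_s^A)$, $0\le s\le t$, is a square-integrable
martingale going from $m_t(A)$ to $|\eta_t^A|$. For each finite $B$ the
function $r\mapsto m_r(B)$ is locally Lipschitz, since the expected number of
transitions during $[r,r']$ is at most $\kappa\int_r^{r'}m_s(B)\,\dd s$. So
$N$ has finite variation and jumps only when $\eta^A$ does, and $\Var N_t$ is
the expected sum of its squared jumps. At time $s$, jumps occur at rate at most
$\kappa|\eta_s^A|$ and, by~\eqref{eq:increment}, have size at most $u_{t-s}$.
Writing $r=t-s$, we obtain
\begin{equation}\label{eq:var}
\Var|\eta_t^A|\le\kappa\int_0^t u_r^2\,m_{t-r}(A)\,\dd r .
\end{equation}
By~\eqref{eq:mult} we have $m_{t-r}(A)\le m_t(A)/p_r$, whence
\[
\Var|\eta_t^A|\le C\,m_t(A),
\qquad\text{where}\quad
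C=\kappa\int_0^\infty\frac{u_r^2}{p_r}\,\dd r .
\]
To see that $C$ is finite, use Cauchy--Schwarz and then~\eqref{eq:var} with
$A=\{0\}$:
\[
\frac{u_t^2}{p_t}\le\E\big[|\eta_t^0|^2\big]
\le u_t^2+\kappa\int_0^t u_r^2\,u_{t-r}\,\dd r .
\]
The right side is integrable in $t$, because $u$ and $u^2$ are.

Finally, abbreviate $m=m_t(A)>0$ and $f=f_t(A)$. By Cauchy--Schwarz again,
\[
m^2\le f\,\E\big[|\eta_t^A|^2\big]\le f\,(m^2+Cm).
\]
Thus $(1-f)\,m\le Cf$, and (a) holds with $K=2C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(b)]
Let $\varepsilon=1/(8d)$. For $i=1,\dots,d$, let $a_i$ be the smallest integer
and $b_i$ the largest integer such that $\eta_t^A$ meets each of the
half-spaces
\[
V_i=\{x:x_i\le a_i\},\qquad W_i=\{x:x_i\ge b_i\}
\]
with probability at least $\varepsilon$. These integers exist because
$\eta_t^A$ is a.s.\ finite and $f_t(A)>\varepsilon$. Consider the box
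\[
B=\{x\in\Z^d: a_i\le x_i\le b_i\text{ for all }i\}.
\]
Its complement is the union of the $2d$ half-spaces $\{x_i<a_i\}$ and
$\{x_i>b_i\}$, and $\eta_t^A$ meets each of them with probability less than
$\varepsilon$. Together with~\eqref{eq:site}, this gives
\[
\tfrac14\le f_t(A)-2d\varepsilon
\le\prob(\eta_t^A\cap B\ne\emptyset)\le|B|\,p_t .
\]
Hence $B$ has at least $(4p_t)^{-1}$ sites, and so $b_i-a_i\ge R_t$ for
some~$i$. By Harris' inequality, $\eta_t^A$ meets both $V_i$ and $W_i$ with
probability at least $\varepsilon^2$, and on that event its diameter is at
least $R_t$.
\end{proof}

\end{document}
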